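\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sF{{\cal F}}
\newcommand\sJ{{\cal J}}
\newcommand\sL{{\cal L}}
\newcommand\sM{{\cal M}}
\newcommand\sN{{\cal N}}
\newcommand\sO{{\cal O}}
\newcommand\rat{{\mathbb Q}}
\newcommand\pp{{\mathbb P}}
\newcommand\sing{\mathop{\rm Sing}\nolimits}
\newcommand\cod{\mathop{\rm cod}\nolimits}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{examp}[theorem]{Example}
\newenvironment{example}{\begin{examp}\em}{\end{examp}}

\begin{document}
\title{Kodaira Dimension of Divisors\\ on Varieties of Small Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $A$ be a smooth divisor on a projective variety $X$. Peternell, Schneider
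and Sommese \cite{PSS} bound the Kodaira dimension of $A$ from below in terms
of that of $X$, when $X$ is normal and the normal sheaf of $A$ is semipositive;
see also \cite{Pe}. We show that if $X$ has small codimension in projective
space and $A$ has large degree, then positivity comes for free. It is strong
enough to force $A$ to be of general type, whatever the singularities and the
Kodaira dimension of $X$.

This is a case of a well known conjecture: {\em smooth $n$-folds in $\pp^{2n}$
which are not of general type have bounded degree} (see, e.g., \cite{AT}).
Here is the simplest form of our results.

\begin{theorem}\label{intro}
Let $A\subset\pp^{2n}$ be a projective manifold of dimension $n\ge2$ and degree
$d$. The canonical map of $A$ is birational, and so $\kappa(A)=n$, in each of
the following cases:
\begin{enumerate}
\item $A$ lies on an $(n+1)$-dimensional variety of degree $s$, with arbitrary
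singularities, and
$$d\ge 4(n+1)^2s^6;$$
\item the sectional genus of $A$ is greater than $C_n\,d^{\,2-1/\max(6,n)}$,
where $C_n$ is a constant depending only on $n$.
\end{enumerate}
\end{theorem}

Thus on any variety $X\subset\pp^N$ of dimension at least $3$ with
$2\dim X\ge N+2$, the smooth divisors which are not of general type form
finitely many families. This fails when $2\dim X=N+1$. For fixed $s$ we prove
more precisely that $K_A-uH$ is effective for an integer $u=d/s-O(\sqrt d\,)$,
where $H$ is the hyperplane class. The leading term is optimal. We also allow
$A$ to be singular and to have any codimension. In that setting we prove that
divisors which are not of general type have quadratically many apparent double
points.

The conjecture was proved for surfaces in $\pp^4$ by Ellingsrud and Peskine
\cite{EP}, for threefolds in $\pp^5$ by Braun, Ottaviani, Schneider and
Schreyer \cite{BOSS}, and for $n$-folds in $\pp^{2n-2}$ by Schneider
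\cite{Sch}. Other ambient spaces are treated in \cite{AS,FO,dC,CD}, the
canonical map in \cite{BCD}, and special classes of manifolds in \cite{IT,AT}.
The proofs in codimension two rest on the study of smooth divisors on a
hypersurface of fixed degree; see also \cite{EFG}. Theorem \ref{intro} carries
out this step in every dimension and codimension allowed by the conjecture.
It does not prove the whole conjecture. We say nothing about manifolds which
lie on no $(n+1)$-fold of small degree.

There are three steps. First, excess intersection theory bounds the sectional
genus of $A$ from below. In codimension two this is a bound of Ellingsrud and
Peskine. It says that on a surface section of $X$ the class of $A$ is close to
$(d/s)H$. Next we pass from the surface to $X$, by a lower bound for the number
of sections of a Weil divisor which involves only a surface section. Finally,
residues produce canonical forms on $A$.

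\section{Preliminaries}

We work over the complex numbers. Varieties are reduced and irreducible, and a
manifold is a smooth projective variety. The letter $H$ denotes the hyperplane
class and all its pullbacks, and $\sF(j)=\sF\otimes\sO(jH)$. A Weil
$\rat$-divisor $D$ on a normal projective variety is {\em $\rat$-effective} if
$H^0(\sO(kD))\ne0$ for some $k>0$ with $kD$ integral. We do not assume that $D$
is $\rat$-Cartier.

On a normal projective surface $S$ we use Mumford's intersection numbers; see
\cite{Sa}. If $\sigma:\tilde S\to S$ is a resolution, then $\sigma^*D$ is the
unique $\rat$-divisor with $\sigma_*\sigma^*D=D$ which is orthogonal to the
exceptional curves, and $D\cdot D'=\sigma^*D\cdot\sigma^*D'$. The pullback of an
effective divisor is effective. Hence distinct irreducible curves have
nonnegative intersection, and $\sigma_*\sO(\sigma^*D)=\sO(D)$ whenever
$\sigma^*D$ is integral. The Hodge index theorem holds on $S$.

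\begin{lemma}\label{adjunction}
Let $\Gamma$ be an irreducible curve of geometric genus $q$ on a normal
projective surface $S$. Then $(K_S+\Gamma)\cdot\Gamma\ge2q-2$.
\end{lemma}

\proof Let $\sigma$ be the minimal resolution and $\tilde\Gamma$ the strict
transform of $\Gamma$. The divisors $\sigma^*K_S-K_{\tilde S}$ and
$\sigma^*\Gamma-\tilde\Gamma$ are effective and exceptional. Therefore
$\sigma^*(K_S+\Gamma)\cdot\tilde\Gamma\ge
(K_{\tilde S}+\tilde\Gamma)\cdot\tilde\Gamma\ge2q-2$. \qed

For a manifold $Y\subset\pp^N$ of dimension $k$ and degree $d$ put
$$\Delta(Y)=d^2-\int_Y(1+H)^{2k+1}c(T_Y)^{-1}.$$
By the double point formula \cite[9.3]{Fu}, $\Delta(Y)$ is twice the number of
{\em apparent double points} of $Y$, i.e., of double points of a general
projection to $\pp^{2k}$. Thus $\Delta(Y)\ge0$, and $\Delta(Y)=0$ if $N\le2k$.

By a {\em divisorial pair} $(X,A)$ we mean projective varieties
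$A\subset X\subset\pp^N$ such that
\begin{enumerate}
\item $X$ has dimension $n+1\ge3$ and degree $s$; and
\item $A$ is normal, of dimension $n$ and degree $d>s^2$.
\end{enumerate}
We may always enlarge $N$ by a linear embedding. A general curve section of $X$
has at most $(s-1)(s-2)/2$ singular points and meets $A$ in $d$ points. So
$A\not\subset\sing X$. Let $W\to X$ be the normalization. The strict transform
of $A$ is finite and birational over $A$, hence isomorphic to $A$. We regard
$A$ as a prime divisor on $W$.

The following notation will be used for such a pair.
\begin{enumerate}
\item $W=W_{n+1}\supset W_n\supset\cdots\supset W_1$ are the preimages of a very
general flag of linear subspaces, with $\dim W_i=i$. They are normal varieties.
Since $W_1$ is birational to a plane curve of degree $s$,
\begin{equation}\label{planegenus}
2g(W_1)-2\le s(s-3).
\end{equation}
\item $S=W_2$ and $C=A\cap S$. The curve $C$ is smooth and irreducible of degree
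$d$. Its genus $g$ is the sectional genus of $A$.
\end{enumerate}

We shall also use that the restriction of a reflexive sheaf on a normal variety
to a general member of an ample, base point free linear system is reflexive
(cf.\ \cite[1.1.14]{HL}). A very general member has this property for countably
many given sheaves at once.

\section{The genus inequality}

The next inequality is the only place where the double points of $A$ enter.

\begin{theorem}\label{genus}
Let $(X,A)$ be a divisorial pair, and let $Y$ be a general linear section of $A$
of dimension $k\ge2$, possibly $A$ itself. If $Y$ is smooth, then
$$d^2\le s\,(2g-2+3d)+\Delta(Y).$$
\end{theorem}

\proof Let $U\supset Y$ be the corresponding section of $X$. It has dimension
$k+1$ and degree $s$, and it is smooth at the general point of $Y$. Put
$P=\pp^{2k}$. Let $f:U\to P$ be a general linear projection, or a linear
embedding if the ambient space of $U$ has dimension at most $2k$. The varieties
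$U$, the tangent variety of $Y$, and the tangent space to $U$ at a general point
of $Y$ all have dimension at most $2k$, so the center of projection misses
them. Hence $f$ is finite, $f\vert Y$ is an immersion, and $f$ is unramified at
the general point of $Y$.

The bundle $\sN=(f^*T_P\vert Y)/T_Y$ has rank $k$. By the Euler sequence
$\sN(-1)$ is spanned, and
$$c_1(\sN)=K_Y+(2k+1)H,\qquad c_k(\sN)=d^2-\Delta(Y).$$
Over a dense open subset of $Y$, the bundle $T_U$ is a subbundle of $f^*T_P$.
Choose a birational morphism $\mu:\hat Y\to Y$ from a manifold on which it
extends to a subbundle $T\subset\mu^*f^*T_P$ of rank $k+1$. Let $Q$ be the
quotient. We obtain an exact sequence
$$0\to M\to\mu^*\sN\to Q\to0,$$
where $M$ is a line bundle, $Q$ has rank $k-1$, and $Q(-1)$ is spanned.

We claim that
$$sH^{k-1}-c_{k-1}(Q)\ \hbox{ is the class of an effective $1$-cycle on }
\hat Y.\eqno(*)$$
To see this, intersect the diagonal of $P\times P$ with the morphism
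$$(f\circ\mu)\times f:\hat Y\times U\to P\times P.$$
The diagonal has class $\sum H_1^iH_2^{2k-i}$. So the intersection class pushes
forward to $sH^{k-1}$ on $\hat Y$.

We compute the same class as in \cite[6.1]{Fu}. Let $Z\subset\hat Y\times U$ be
the preimage of the diagonal and $E$ the pullback of $T_P$ to $Z$. The class is
the intersection of the zero section of $E$ with the normal cone of $Z$, which
is a subscheme of $E$ of pure dimension $2k+1$. The scheme $Z$ contains the
graph of $\hat Y\to U$. Near the general point of the graph it coincides with
the graph, because $f$ is unramified there, and its normal bundle is $T_U$.
Therefore the total space of $T$ is a component of multiplicity one of the
normal cone. It contributes $c_{k-1}(Q)$. Since $E$ is spanned, every other
component contributes the class of an effective cycle
\cite[Theorem 12.1]{Fu}. This proves $(*)$.

Now let
$$L=\mu^*c_1(\sN)-(k-1)H=\mu^*K_Y+(k+2)H.$$
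Both $L=\mu^*c_1(\sN(-1))+H$ and $L-M=c_1(Q(-1))$ are nef. The class
$c_{k-1}(Q)$ is effective, since $Q$ is spanned. Together with $(*)$ this gives
$$d^2-\Delta(Y)=M\cdot c_{k-1}(Q)\le L\cdot c_{k-1}(Q)\le s\,L\cdot H^{k-1}.$$
Finally $L\cdot H^{k-1}=2g-2+3d$ by adjunction. \qed

\begin{corollary}\label{square}
In the situation of Theorem \ref{genus} we have, on the surface $S$,
$$0\le-\Bigl(C-\frac ds\,H\Bigr)^2\le\frac{\Delta(Y)}s+(s-1)d.$$
\end{corollary}

\proof The middle term equals $d^2/s-C^2$. It is nonnegative by the Hodge index
theorem.

A general projection to $\pp^3$ makes $S$ the normalization of a surface of
degree $s$. It maps $C$ to a curve of degree $d>s^2$, which cannot lie in the
singular locus of that surface. Hence $K_S\sim(s-4)H-B$, where the conductor $B$
is effective and does not contain $C$. So $K_S\cdot C\le(s-4)d$. By Lemma
\ref{adjunction} and Theorem \ref{genus},
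$$C^2\ge2g-2-(s-4)d\ge\frac{d^2-\Delta(Y)}s-(s-1)d.$$
\qed

\section{$\rat$-effective Weil divisors}

We must turn the numerical statement (\ref{square}) into sections on $W$. We
begin by bounding the negativity of curves on $S$ in terms of $s$ alone.

\begin{lemma}\label{nef}
Let $(X,A)$ be a divisorial pair with $s\ge2$, and let $\Gamma\subset S$ be an
irreducible curve with $\Gamma\cdot H=\gamma$. Then
$$-\Gamma^2\le s^2(s-1)\gamma^2.$$
Consequently, if $D$ is a $\rat$-divisor on $S$ with $D\cdot H=0$ and
$D^2=-e$, then $rH-D$ is nef for every $r\ge\sqrt{s^3e}$.
\end{lemma}

\proof Let $p:S\to\pp^2$ be a general projection. It is finite of degree $s$. By
(\ref{planegenus}) and the Hurwitz formula, its ramification divisor $R$
satisfies $R\cdot H\le s(s-1)$. The plane curve $G=p(\Gamma)$ has degree at most
$\gamma$. Write
$$p^*G=\sum_{j\ge0}m_j\Gamma_j,\qquad\Gamma_0=\Gamma,\quad1\le m_j\le s.$$
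Then $R=\sum(m_j-1)\Gamma_j+R'$, where $R'\ge0$ and no component of $R'$ maps
onto $G$. It follows that
$$K_S+\sum\Gamma_j\sim p^*(K_{\pp^2}+G)+R'.$$
The divisor $p^*p_*R'-R'$ is effective and does not contain $\Gamma$. Hence
$$R'\cdot\Gamma\le p^*p_*R'\cdot\Gamma\le s(s-1)\gamma.$$
Since $(K_S+\Gamma)\cdot\Gamma\ge-2$ by Lemma \ref{adjunction}, we get
$$\sum_{j>0}\Gamma_j\cdot\Gamma\le(\gamma-3)\gamma+s(s-1)\gamma+2
\le s(s-1)\gamma^2.$$
The first assertion now follows from
$$0\le p^*G\cdot\Gamma\le m_0\Gamma^2+s\sum_{j>0}\Gamma_j\cdot\Gamma.$$

The intersection form is negative definite on $H^\perp$. Applying the
Cauchy--Schwarz inequality to $D$ and $\Gamma-(\gamma/s)H$ gives
$$(D\cdot\Gamma)^2\le e\,(\gamma^2/s-\Gamma^2)\le s^3e\,\gamma^2.$$
This proves the second assertion. \qed

The next result holds on any normal variety. Bounding cohomology by summing over
hyperplane sections is a familiar device in boundedness theorems (compare
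\cite{KM}). We apply it to the difference $h^0-h^1$, so that no higher
cohomology group and no invariant of the singularities appears.

\begin{theorem}\label{volume}
Let $W$ be a normal projective variety of dimension $m\ge3$, and let $H$ be an
ample and spanned divisor with $H^m=s$. Let $D$ be a Weil $\rat$-divisor on $W$,
and let $D_S$ be its restriction to a surface $S$ cut out by very general
members of a base point free subsystem of $\vert H\vert$. Assume that
$$D_S\cdot H=0,\qquad D_S^2=-e,\qquad rH-D_S\ \hbox{is nef}$$
for some $r\ge0$. Then for every rational $t>0$ and all sufficiently divisible
$k$,
$$h^0\bigl(W,\sO(kD+ktH)\bigr)\ge
\frac{k^m}{m!}\left(s\,t^m-\binom m2e\,(t+r)^{m-2}\right)-O(k^{m-1}).$$
\end{theorem}

\proof Let $W=W_m\supset\cdots\supset W_2=S\supset W_1$ be the successive
sections, and let $\sigma:\tilde S\to S$ be a resolution. Take $k$ such that
$kD$, $k\sigma^*D_S$ and $kt$ are integral. For all such $k$ the sheaves
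$\sF_i=\sO_W(kD)\vert W_i$ are reflexive, and $\sF_2=\sO_S(kD_S)$. Put
$$\phi_i(j)=h^0(\sF_i(j))-h^1(\sF_i(j)),\qquad2\le i\le m.$$
The sheaf $\sF_i$ has depth at least $2$ at all closed points. So both terms
vanish for $j\ll0$.

Consider the cohomology sequence of
$$0\to\sF_i(j-1)\to\sF_i(j)\to\sF_{i-1}(j)\to0$$
for $i\ge3$. If $\rho$ is the rank of $H^1(\sF_i(j))\to H^1(\sF_{i-1}(j))$, it
gives
$$\phi_i(j)-\phi_i(j-1)=h^0(\sF_{i-1}(j))-\rho\ge\phi_{i-1}(j).$$
Summing $m-2$ times, we obtain
\begin{equation}\label{sum}
h^0(\sF_m(kt))\ge\phi_m(kt)\ge\sum_{j\le kt}\binom{kt-j+m-3}{m-3}\phi_2(j).
\end{equation}

It remains to estimate $\phi_2$. Let $\sL=\sO_{\tilde S}(k\sigma^*D_S)$. Since
$\sigma_*\sL=\sF_2$, the Leray spectral sequence gives
$$\phi_2(j)\ge h^0(\sL(j))-h^1(\sL(j)).$$
If $j<-kr$, then the dual of $\sL(j)$ is nef and big. Thus $h^1(\sL(j))=0$ by
the Kawamata--Viehweg vanishing theorem, and $\phi_2(j)\ge0$.

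Now let $-kr\le j\le kt$. All error terms below are uniform in $j$. By
Riemann--Roch,
$$\chi(\sL(j))=\textstyle\frac12(sj^2-ek^2)+O(k).$$
Let $\sM$ be any line bundle on $\tilde S$, and put $a=\sM\cdot H$. Restricting
the bundles $\sM(-l)$ to the smooth irreducible curve $W_1$ shows that
$$h^0(\sM)\le\sum_{l\ge0}\max(0,a-ls+1)=\frac{\max(0,a)^2}{2s}+O(|a|+1).$$
For $\sM=K_{\tilde S}\otimes\sL(j)^*$ we have $a=-js+O(1)$. By Serre duality,
$h^2(\sL(j))\le\frac s2\max(0,-j)^2+O(k)$. Hence
$$\phi_2(j)\ge\chi(\sL(j))-h^2(\sL(j))\ge
\textstyle\frac12\bigl(s\max(0,j)^2-ek^2\bigr)-O(k).$$
So the right hand side of (\ref{sum}) is at least
$$k^m\int_{-r}^t\frac{(t-x)^{m-3}}{(m-3)!}\cdot\frac{s\max(0,x)^2-e}2\,dx
-O(k^{m-1}).$$
The integral equals
$\displaystyle\frac{s\,t^m}{m!}-\frac{e\,(t+r)^{m-2}}{2\,(m-2)!}$. \qed

To obtain canonical forms, and not only pluricanonical ones, we use a standard
nonvanishing argument. We include it because our divisors need not be
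$\rat$-Cartier.

\begin{lemma}\label{nonvanishing}
Let $W$ be a normal projective variety of dimension $m$, let $H$ be ample and
spanned, and let $B$ be a Weil divisor such that $B-(m+1)H$ is
$\rat$-effective. Then $H^0(W,\sO(K_W+B))\ne0$.
\end{lemma}

\proof Choose $k>0$ and a rational function $\psi$ with
$k(B-(m+1)H)+{\rm div}\,\psi\ge0$. Let $\pi:\tilde W\to W$ be a resolution. Let
$\tilde B$ be the strict transform of $B$ plus an exceptional divisor, taken so
large that
$$F=\tilde B-(m+1)H+\textstyle\frac1k\,{\rm div}\,\psi$$
is effective on $\tilde W$. Let $\sJ(F)$ be its multiplier ideal, and put
$$P(j)=\chi\bigl(\tilde W,\sO(K_{\tilde W}+\tilde B-jH)\otimes\sJ(F)\bigr).$$
This is a polynomial in $j$ of degree exactly $m$. So $P(j)\ne0$ for some
integer $j$ with $0\le j\le m$. For such $j$ the divisor
$\tilde B-jH-F\equiv(m+1-j)H$ is nef and big. By Nadel's vanishing theorem
\cite[9.4.8]{La}, $P(j)$ is then the dimension of the space of sections. Hence
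$K_{\tilde W}+\tilde B$ is linearly equivalent to an effective divisor, and we
push this forward to $W$. \qed

\section{Main Results}

For a normal variety $A$ we write $K_A$ for the canonical Weil divisor.

\begin{theorem}\label{main}
Let $(X,A)$ be a divisorial pair. Let $Y$ be a general linear section of $A$ of
dimension at least $2$, possibly $A$ itself, and assume that $Y$ is smooth. Put
$$\tau=\frac ds-(n+1)\,s\,\sqrt{\Delta(Y)+s^2d}.$$
\begin{enumerate}
\item For every rational $v\le\tau$, the divisor $A-vH$ is $\rat$-effective on
the normalization of $X$.
\item If $\tau\ge s$, then
$H^0\bigl(A,\sO(K_A-(\lfloor\tau\rfloor-n-2)H)\bigr)\ne0$.
\end{enumerate}
\end{theorem}

\proof If $s=1$, then $A$ is a hypersurface of degree $d\ge\tau$ in $\pp^{n+1}$
and both assertions are clear. So let $s\ge2$, and put $m=n+1$.

(1) Let
$$D=A-\frac ds\,H,\qquad e=-D_S^2,\qquad r=s\sqrt{\Delta(Y)+s^2d}.$$
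Then $D_S\cdot H=0$, and Corollary \ref{square} gives $s^3e\le r^2$. By Lemma
\ref{nef}, $rH-D_S$ is nef. The rational number $t=d/s-v$ satisfies $t\ge mr$.
Therefore
$$\binom m2e\,(t+r)^{m-2}\le
\frac{m^2r^2}{2s^3}\Bigl(1+\frac1m\Bigr)^{m-2}t^{m-2}
\le\frac3{2s^3}\,t^m<s\,t^m.$$
By Theorem \ref{volume}, $D+tH=A-vH$ is $\rat$-effective.

(2) Let $v=\lfloor\tau\rfloor\ge s$ and $u=v-n-2$. By (1) and Lemma
\ref{nonvanishing}, there is a nonzero section
$$\eta\in H^0(W,\sO(K_W+A-uH)).$$
On the other hand, (\ref{planegenus}) gives
$$(K_W-uH)\cdot H^n=2g(W_1)-2-(n+u)s\le s(s-1-v)<0.$$
So $\sO(K_W-uH)$ has no sections, and $\eta$ really has a pole along $A$.

Let $W^0$ be the Cohen--Macaulay locus of $W$. On $W^0$ we dualize
$0\to\sO(-A)\to\sO_W\to\sO_A\to0$ and get the residue sequence
$$0\to\sO(K_W)\to\sO(K_W+A)\to{\cal E}xt^1(\sO_A,\sO(K_W))=\sO_A(K_A)\to0.$$
The residue of $\eta$ is a nonzero section of $\sO_A(K_A-uH)$ over $A\cap W^0$.
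Since $W$ is normal, $W\setminus W^0$ has codimension at least $3$ in $W$. So it
meets $A$ in codimension at least $2$. As $A$ is normal, the section extends to
$A$. \qed

The first assertion shows that $\sO(A)$ is big as soon as $\tau>0$. Thus the
kind of positivity which is a hypothesis in \cite{PSS} is here a conclusion.

\begin{corollary}\label{double}
Let $A\subset\pp^N$ be a normal variety of dimension $n\ge2$ and degree $d$,
lying on an $(n+1)$-fold of degree $s$. Let $Y$ be a general linear section of
dimension at least $2$, and assume that $Y$ is smooth. If
$$d^2\ge4(n+1)^2s^4\bigl(\Delta(Y)+s^2d\bigr),$$
then $\vert K_A-H\vert\ne\emptyset$. In particular $\vert K_A\vert$ defines a
birational map.
\end{corollary}

\proof The hypothesis gives $d\ge4(n+1)^2s^6>s^2$, so we have a divisorial pair.
It also gives
$$\tau\ge\frac d{2s}\ge2(n+1)^2s^5\ge\max(s,n+3).$$
Now apply Theorem \ref{main}(2). \qed

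So a smooth divisor which is not of general type satisfies
$$\Delta(A)>\frac{d^2}{4(n+1)^2s^4}-s^2d,$$
whatever the codimension. In small codimension there are no apparent double
points, and we obtain the first part of Theorem \ref{intro} in the following
more general form.

\begin{corollary}\label{small}
Let $A\subset\pp^{n+c}$, $2\le c\le n$, be a normal $n$-fold of degree $d$. Assume
that $A$ is smooth or that $\cod_A\sing A>c$. If $A$ lies on an $(n+1)$-fold of
degree $s$ and $d\ge4(n+1)^2s^6$, then $\vert K_A\vert$ defines a birational map.
If moreover $A$ has at worst canonical singularities, it is of general type.
\end{corollary}

\proof A general $c$-dimensional linear section $Y$ of $A$ is a manifold in
$\pp^{2c}$. Hence $\Delta(Y)=0$, and Corollary \ref{double} applies. \qed

\begin{corollary}\label{finite}
Fix $n\ge2$ and $s$, and consider the $n$-dimensional manifolds
$A\subset\pp^{2n}$ which lie on some $(n+1)$-fold of degree $s$.
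\begin{enumerate}
\item Those which are not of general type form finitely many families.
\item We have ${\rm vol}(K_A)\ge d^{n+1}/s^n-O(d^{\,n+1/2})$.
\item A general member of any covering family of curves on $A$ has gonality at
least $d/s-O(\sqrt d\,)$.
\end{enumerate}
The implied constants depend only on $n$ and $s$.
\end{corollary}

\proof Submanifolds of $\pp^{2n}$ of bounded degree form finitely many families,
so (1) follows from Corollary \ref{small}. For large $d$, Theorem \ref{main}
shows that $K_A-uH$ is effective for a positive integer $u=d/s-O(\sqrt d\,)$.
Hence ${\rm vol}(K_A)\ge u^nd$, which gives (2). Moreover $K_A$ is birationally
$u$-very ample. By \cite[Theorem 1.10]{BDELU} the covering gonality of a
manifold with this property is at least $u+2$. This gives (3). \qed

\begin{example}
If $X$ is smooth and $A$ is cut out by a general hypersurface of degree $b$,
then $d=bs$ and $K_A=(K_X+bH)\vert A$. So the leading terms in Theorem
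\ref{main} and in Corollary \ref{finite}(2) cannot be improved.

Next let $X=\pp^1\times\pp^n\subset\pp^{2n+1}$ be the Segre variety, of degree
$n+1$. Let $A=\pp^1\times B$, where $B\subset\pp^n$ is a smooth hypersurface of
degree $b$. Then $A$ is uniruled and has degree $nb$. So Corollary
\ref{finite}(1) is false in $\pp^{2n+1}$. The secant lines of $X$ through a
general point lie in the span of a single quadric $\pp^1\times\ell$, and this
quadric meets $A$ in $b$ disjoint lines. Thus $\Delta(A)=b(b-1)$, in accordance
with Corollary \ref{double}.
\end{example}

We now turn to a statement in which $X$ does not appear. We need a lifting
lemma, which in codimension two goes back to Roth.

\begin{lemma}\label{lifting}
Let $Y\subset\pp^N$ be a variety of dimension $k$, with $2\le k<N$, and of degree
$d>s^2$. Assume that for a general hyperplane $\Lambda$ the section
$Y\cap\Lambda$ lies on a $k$-dimensional variety $T_\Lambda\subset\Lambda$ of
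degree at most $s$. Then $Y$ lies on a $(k+1)$-dimensional variety of degree at
most $s$.
\end{lemma}

\proof By B\'ezout's inequality, two different varieties of the same dimension
and of degree at most $s$ cannot share a reduced divisor of degree $d>s^2$.
Hence $T_\Lambda$ is unique and depends algebraically on $\Lambda$. The closure
$I$ of $\{(x,\Lambda):x\in T_\Lambda\}$ is irreducible of dimension $N+k$.

For general $\Lambda,\Lambda'$, both $T_\Lambda\cap\Lambda'$ and
$T_{\Lambda'}\cap\Lambda$ are irreducible of dimension $k-1$ by Bertini's
theorem. Both contain $Y\cap\Lambda\cap\Lambda'$, so they coincide. The variety
$$\{(x,\Lambda,\Lambda'):(x,\Lambda)\in I,\ x\in\Lambda'\}$$
is irreducible and dominates the space of pairs $(\Lambda,\Lambda')$. We have
just seen that $(x,\Lambda')\in I$ at its general point, hence at every point.

Let $T$ be the image of $I$ in $\pp^N$. It follows that $I$ consists of all pairs
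$(x,\Lambda')$ with $x\in T\cap\Lambda'$. Thus $\dim T=k+1$, and
$T\cap\Lambda=T_\Lambda$ for general $\Lambda$. So $T$ contains $Y$ and has degree
at most $s$. \qed

\begin{theorem}\label{subquadratic}
For each $n\ge2$ there is a constant $C_n$ with the following property. Let
$A\subset\pp^{n+c}$, $2\le c\le n$, be an $n$-dimensional manifold of degree $d$
and sectional genus $g$. If the canonical map of $A$ is not birational, e.g., if
$\kappa(A)<n$, then
$$g\le C_n\,d^{\,2-1/\max(6,c)}.$$
\end{theorem}

\proof Since $g\le d^2$, we may assume that $d\ge4(n+1)^2$. Let $s\ge1$ be the
largest integer with
$$s^c<d\quad\hbox{and}\quad4(n+1)^2s^6\le d.$$
Then $s\ge\epsilon_n\,d^{1/\max(6,c)}$ for a constant $\epsilon_n>0$. Let
$C\subset\pp^{c+1}$ be a general curve section of $A$, and let
$\bar C\subset\pp^3$ be a general projection of $C$. We claim that $\bar C$ lies
on no surface of degree at most $s$.

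Suppose the contrary. By semicontinuity, every general projection of every
general curve section then lies on such a surface. Let $T\supset C$ be a
subvariety of $\pp^{c+1}$ of dimension at least $3$. A general projection maps
$T$ dominantly to $\pp^3$. The cone over the corresponding surface is therefore a
hypersurface of degree at most $s$ which contains $C$ but not $T$. Starting from
$T=\pp^{c+1}$ and cutting $c-1$ times, we find an irreducible surface
$T\supset C$ of degree at most $s^{c-1}$.

A general projection of $T$ to $\pp^3$ is a surface of the same degree. It meets
a surface of degree at most $s$ in a set containing a curve of degree $d>s^c$,
so it is a component of that surface. Hence $\deg T\le s$. Applying Lemma
\ref{lifting} $n-1$ times, we see that $A$ lies on an $(n+1)$-fold of degree at
most $s$. This contradicts Corollary \ref{small} and proves the claim.

By the theorem of Halphen, Gruson and Peskine \cite{GP}, a smooth connected
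curve in $\pp^3$ of degree $d>s(s-1)$ and genus $g$ which lies on no surface of
degree less than $s$ satisfies $2g-2\le d^2/s+(s-4)d$. Since $s^2<d$, this gives
$g\le1+d^2/s$, and the theorem follows. \qed

This completes the proof of Theorem \ref{intro}. We have used that $A$ is a
divisor on $X$ in an essential way, through the Hodge index theorem. The
following remains open.

\bigskip\noindent{\bf Question} {\it Let $X\subset\pp^{2n}$ be a variety of
dimension at least $n+2$, with arbitrary singularities. Do the $n$-dimensional
submanifolds of $X$ which are not of general type have bounded degree? Is this
true for threefolds on a quintic hypersurface in $\pp^6$?}

\end{document}
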